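\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Optimal smoothness of distributions of polynomial mappings]
{On the optimal order of fractional smoothness of distributions of polynomial mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}


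\begin{abstract}
Let $f$ be a nondegenerate $\R^k$-valued polynomial of degree $d$ in any number of Gaussian random variables, $k,d\ge2$. We prove that if $k=2$ or $d=2$, then the distribution of $f$ belongs to the Nikol'skii--Besov class of order $1/(k(d-1))$, with a dimension-free bound. For all other $k$ and $d$ we obtain the same order for every $f$ outside an explicitly described, possibly empty, class of mappings depending on only $k$ variables. An example shows that for no $k$ and $d$ can this order be increased. The best order known before was $1/(k(d-1)+1)$.

We also obtain the corresponding bounds for the total variation distance via the $L^2$-norm and via the Kantorovich distance, and show that in the scalar case the known exponent $1/(d+1)$ at the Kantorovich distance is optimal.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the exact order of smoothness of the distribution of a random vector whose components are polynomials in Gaussian random variables. Let $\gamma$ be a Gaussian measure and let $f=(f_1,\ldots,f_k)$ consist of polynomials of degree at most $d$, where $k,d\ge2$. Throughout,
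$$
D=k(d-1).
$$
The usual nondegeneracy assumption is stated in terms of the Malliavin determinant $\Delta_f$ and the variances $\sigma_{f_i}^2$ (see Section~2 for the definitions):
\begin{equation}\label{hyp}
\int\Delta_f\,d\gamma\ge a>0,\qquad \max_{i\le k}\sigma_{f_i}\le b .
\end{equation}

Bogachev, Kosov and Zelenov \cite[Theorem 4.1]{BKZ} proved that under \eqref{hyp} the measure $\gamma\circ f^{-1}$ belongs to the Nikol'skii--Besov class $B^\alpha(\R^k)$ for all $\alpha<1/(4D)$, with a bound independent of the number of variables. Kosov and Zhukova extended the range to $\alpha<1/(2D)$ in \cite{KZ1} and then reached
$$
\alpha=\frac1{D+1}
$$
in \cite{KZ2}, for all log-concave measures. They also proved that the probability of the event $\{f\in A\}$ is bounded by a multiple of the volume of $A$ raised to the power $1/(D+1)$, and that in this inequality the exponent is sharp. It turns out that for smoothness it need not be.

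Our first main result (Section~5) says that if $k=2$ or $d=2$, then \eqref{hyp} implies
\begin{equation}\label{main1}
\|\gamma\circ f^{-1}\|_{B^{1/D}}\le C,
\end{equation}
where $C=C(k,d,a,b)$. More generally, for every polynomial mapping $g$ of degree at most~$d$ we have
\begin{equation}\label{main2}
\|\gamma\circ f^{-1}-\gamma\circ g^{-1}\|_{\TV}\le C\|f-g\|_2^{1/D},
\end{equation}
and if $g$ satisfies the same assumptions as $f$, then
\begin{equation}\label{main3}
\|\gamma\circ f^{-1}-\gamma\circ g^{-1}\|_{\TV}\le
C\,d_{\rm KR}(\gamma\circ f^{-1},\gamma\circ g^{-1})^{1/(D+1)} .
\end{equation}
All three exponents are optimal, and the result extends to log-concave measures. Estimate \eqref{main2} was obtained with exponents less than $1/(4D)$ in \cite{BKZ} and less than $1/(2D)$ in \cite{KZ1}. Estimates of type \eqref{main3} go back to Nourdin, Nualart and Poly \cite{NNP}. The best exponent known in them was $1/(D+2)$, see \cite{KZ2}.

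Our second main result (Section~6) concerns arbitrary $k,d\ge2$. We show that \eqref{main1}--\eqref{main3} remain true if the integral of $\Delta_f$ in \eqref{hyp} is replaced by a similar quantity $\Lambda_f$. This quantity is positive for every nondegenerate $f$ that is not a function of just $k$ linear functionals. We also treat functions of $k$ linear functionals and arrive at the following alternative. Either $\gamma\circ f^{-1}\in B^{1/D}(\R^k)$, or $f$ is \emph{exceptional}: it reduces to a mapping $\R^k\to\R^k$ whose Jacobian is a multiple of the $D$th power of a nonconstant affine function $\ell$ and whose restriction to the hyperplane $\{\ell=0\}$ has rank $k-1$ at some point. There are no exceptional mappings if $k=2$ or $d=2$. We have not been able to decide whether they exist for $k,d\ge3$, and for these $k$ and $d$ we do not prove \eqref{main1} under \eqref{hyp} alone.

Section~7 shows that for all $k,d\ge2$ none of the estimates \eqref{main1}--\eqref{main3} can hold under \eqref{hyp} with a larger exponent. The obstructions known so far were scalar, as noted in \cite{KZ1}. The same argument settles the scalar case. There the estimate of type \eqref{main3} is known with the exponent $1/(d+1)$ (see \cite{BKZ}, \cite{K18}), and the possibility of the exponent $1/d$ was raised in \cite[Section 5]{BKZ} and in \cite{K21}. We show that $1/(d+1)$ is optimal for every $d\ge2$.

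Let us explain where the gain comes from. Integration by parts on the set where a Jacobian $J$ exceeds $\varepsilon$ bounds the effect of a shift by $h$ by $|h|/\varepsilon$ plus the measure of $\{|J|\le\varepsilon\}$. Since $J$ has degree $D$, this gives the order $1/(D+1)$. However, the measure of $\{|J|\le\varepsilon\}$ is essentially $O(\varepsilon^{1/(D-1)})$ unless $J$ is close to a multiple of $\ell^D$. In Section~3 we show that in this last case, for $k=2$ or $d=2$, the mapping almost collapses the hyperplane $\{\ell=0\}$. The vector field used in the integration by parts is then almost tangent to this hyperplane, which saves one power (Section~4). The dependence on the dimension is removed by localization with prescribed moments of $f$, an idea that we take from \cite{KZ2}.

\section{Definitions and notation}

The image of a measure $\mu$ under a mapping $f$ is denoted by $\mu\circ f^{-1}$, Lebesgue measure by $\lambda$, and the standard Gaussian measure on $\R^n$ by $\gamma_n$. For a signed measure $\sigma$ on $\R^k$, the norm $\|\sigma\|_{\TV}$ is the supremum of $\int\varphi\,d\sigma$ over $\varphi\in C_b^\infty(\R^k)$ with $|\varphi|\le1$. The Kantorovich distance $d_{\rm K}(\mu,\nu)$ is the supremum of $\int\varphi\,d(\mu-\nu)$ over $\varphi\in C_b^\infty(\R^k)$ with $|\nabla\varphi|\le1$. Imposing both restrictions on $\varphi$, we get the Kantorovich--Rubinstein distance $d_{\rm KR}\le d_{\rm K}$. Let $\nu_h$ be the shift of $\nu$ by $h$. For $0<\alpha\le 1$ the class $B^\alpha(\R^k)$ consists of the measures with
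$$
\|\nu\|_{B^\alpha}:=\sup_{h\ne0}|h|^{-\alpha}\|\nu_h-\nu\|_{\TV}<\infty .
$$
The fractional Hardy--Landau--Littlewood inequality \cite[Theorem 3.2 and Remark 3.3]{BKZ} gives, for probability measures,
\begin{equation}\label{HLL}
\|\mu-\nu\|_{\TV}\le C(k,\alpha)\bigl(1+\|\mu-\nu\|_{B^\alpha}\bigr)^{1/(1+\alpha)}
d_{\rm KR}(\mu,\nu)^{\alpha/(1+\alpha)} .
\end{equation}
Thus \eqref{main2} implies \eqref{main1} (take $g=f+h$), and \eqref{main1} for $f$ and $g$ implies \eqref{main3}.

``Of degree $d$'' always means of degree at most $d$, while $\deg p$ is the exact degree. For a scalar or vector polynomial $p$ on $\R^m$ we put
$$
\|p\|=\max_{I^m}|p|,\qquad I^m=[-1,1]^m .
$$
For fixed $m$ and a fixed degree all norms on polynomials are equivalent, and we use this without comment. The Jacobi matrix of $f$ is denoted by $f'$ and the adjugate of a matrix $A$ by $\adj A$. We set
$$
G_f=\nabla f_1\wedge\dots\wedge\nabla f_k,\qquad
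\Delta_f=|G_f|^2=\det\bigl(\langle\nabla f_i,\nabla f_j\rangle\bigr)_{i,j\le k}.
$$
The coordinates of $G_f$ are the $k\times k$ minors of $f'$, which are polynomials of degree~$D$. By Perron's theorem (see \cite{Pl}, \cite{KZ2}), if $f$ has degree $d$ and $G_f\equiv0$, then $q(f)\equiv0$ for some nonzero polynomial $q$ of degree $d^{k-1}$.

A probability measure on $\R^n$ is log-concave if it has a log-concave density on some affine subspace (Dirac measures are included). This class is closed under weak convergence \cite{Bor}. After an affine change of variables such a measure becomes isotropic on some $\R^m$, that is, has mean zero and identity covariance. Its density then satisfies
\begin{equation}\label{iso}
c\,\mathbf 1_{\{|x|\le c\}}\le\varrho(x)\le Ce^{-c|x|}
\end{equation}
with $c,C>0$ depending only on $m$ (see \cite[Section 5]{LV}). The Carbery--Wright inequality \cite{CW} states that for a log-concave $\mu$ and a polynomial $p$ of degree $r$
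\begin{equation}\label{CW}
\mu(|p|\le\varepsilon)\le Cr\bigl(\varepsilon/\|p\|_{L^1(\mu)}\bigr)^{1/r}
\end{equation}
with an absolute constant $C$. Consequently,
\begin{equation}\label{neg}
\int|p|^{-\beta}\,d\mu\le C(r,\beta)\|p\|_{L^1(\mu)}^{-\beta},\qquad 0<\beta<1/r .
\end{equation}

Now let $\gamma$ be a centered Radon Gaussian measure on a locally convex space, with Cameron--Martin space $H$. A measurable polynomial of degree $d$ is an element of the sum of the Wiener chaoses of orders $0,\ldots,d$. Gradients are taken along $H$, $\|\cdot\|_q$ is the norm of $L^q(\gamma)$, and $\sigma_p^2$ is the variance of $p$. For such polynomials and $q<\infty$ one has (see \cite[Chapter 5]{GM})
\begin{equation}\label{hyper}
\|p\|_q\le C(d,q)\|p\|_2,\qquad \|\nabla p\|_q\le C(d,q)\sigma_p .
\end{equation}
One may assume that $\gamma$ is the countable power of $\gamma_1$. The conditional expectations of $p$ with respect to the first $n$ coordinates are then polynomials of degree $d$ on $\R^n$, and they converge to $p$, together with their gradients, in every $L^q(\gamma)$. Since the total variation norm is lower semicontinuous under weak convergence, it suffices to prove all our dimension-free Gaussian estimates for $\gamma=\gamma_n$.

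\section{Mappings whose Jacobian is close to a power of a coordinate}

In this section the points of $\R^k$ are written as $(x,y)\in\R\times\R^{k-1}$, and constants depend only on $k$ and $d$. For $f\colon\R^k\to\R^k$ let $\bn_f$ be the first row of $\adj f'$. Up to signs, its entries are the minors of order $k-1$ of the matrix $\partial_yf$. Hence $\bn_f(0,\cdot)\equiv0$ means that the restriction of $f$ to $\{x=0\}$ has rank less than $k-1$ everywhere.

\begin{proposition}\label{alg}
Let $k=2$ or $d=2$. Let $f\colon\R^k\to\R^k$ be a polynomial mapping of degree $d$ with $\|f\|\le1$ and
$$
J:=\det f'=a_0\Bigl(x^D+\sum_{j=1}^Dc_j(y)x^{D-j}\Bigr),\qquad \|c_j\|\le\delta^j,
$$
where $a_0\ne0$ and $\delta\ge0$. Then $\|\bn_f(0,\cdot)\|\le Ca_0^{-2}\delta$.
\end{proposition}

Note that $|a_0|\le C$ and that $c_j$ has degree $j$. For $k=2$ we first consider the case $\delta=0$. We compare leading forms, as is customary in the plane Jacobian problem (see \cite{vdE}). A pair of polynomials $P=\sum p_{ij}x^iy^j$, $Q=\sum q_{ij}x^iy^j$ of degree $d$ will be called \emph{normalized} if
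$$
p_{d,0}=q_{d-1,1}=1,\qquad p_{d-1,1}=q_{d,0}=p_{0,0}=q_{0,0}=0 .
$$

\begin{lemma}\label{plane}
If a normalized pair satisfies $P_xQ_y-P_yQ_x=d\,x^{2d-2}$, then $P=x^d$ and $Q=x^{d-1}y+Q_0(x)$.
\end{lemma}

\begin{proof}
Consider the numbers $(d-i)/j$ for which $p_{ij}\ne0$, $j\ge1$, and the numbers $(d-1-i)/(j-1)$ for which $q_{ij}\ne0$, $j\ge2$. Suppose that there is at least one such number, and let $t$ be the smallest. Then $t\ge1$, because $i+j\le d$.

Give $x$ the weight $1$ and $y$ the weight $t$. The parts of $P$ and $Q$ of highest weight are $x^dp(z)$ and $x^{d-1+t}q(z)$, where $z=yx^{-t}$ and $p,q$ are polynomials with $p(0)=1$, $q(0)=0$, $q'(0)=1$. Let $l=\deg p$ and $m=\deg q\ge1$. We have $tl\le d$, and $l+m\ge2$ by the choice of $t$. Collecting the terms of weight $2d-2$ in the Jacobian, we get
$$
d\,pq'-(d-1+t)\,p'q=d .
$$
The coefficient of $z^{l+m-1}$ on the left must vanish, so $dm=(d-1+t)l$. Hence $l\ge1$ and
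$$
0\le m-l=\frac{(t-1)l}{d}<1 .
$$
Since $m-l$ is an integer, $t=1$. Then $pq'-p'q=1$, so $p$ and $q$ are coprime and $pq''=p''q$. Thus $p$ divides $p''$, whence $p=1+p_{d-1,1}z=1$. This contradicts $l\ge1$.

Therefore $P=P(x)$ and $Q=Q_1(x)y+Q_0(x)$, where $P'/d$ and $Q_1$ are monic of exact degree $d-1$. Their product is $x^{2d-2}$, so both equal $x^{d-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{alg} for $k=2$]
Let $A$ be the matrix whose columns are the coefficients of $x^d$ and of $x^{d-1}y$ in $f$. Then $a_0=d\det A$, and $(P,Q)=A^{-1}(f-f(0))$ is a normalized pair with Jacobian $dJ/a_0$. Its coefficients are bounded by a number $B=C/|a_0|\ge1$. It suffices to show that
\begin{equation}\label{goal}
|p_{0j}|+|q_{0j}|\le CB^2\delta,\qquad j\ge1 .
\end{equation}
Call \emph{extra} the coefficients $p_{ij}$ with $i<d$ and the coefficients $q_{ij}$ with $i<d-1$, $j\ge1$. If all of them vanish, there is nothing to prove. Otherwise, for $r>0$ put $s=B\max(1,r^{2-d})$ and consider the normalized pair
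$$
P_r=r^{-d}P(rx,sy),\qquad Q_r=r^{1-d}s^{-1}Q(rx,sy).
$$
Its coefficients are $p_{ij}r^{i-d}s^j$ and $q_{ij}r^{i+1-d}s^{j-1}$. By the choice of $s$, those that are not extra are at most $1$ in absolute value. The largest absolute value of an extra coefficient is continuous in $r$, tends to $\infty$ as $r\to0$ and tends to $0$ as $r\to\infty$. Fix $r$ for which it equals~$1$.

The normalized pairs with these properties form a compact set, and by Lemma~\ref{plane} none of them has Jacobian $d\,x^D$. The Jacobian of $(P_r,Q_r)$ is $dr^{-D}J(rx,sy)/a_0$. Since $s\ge1$, it follows that
$$
c\le\Bigl\|\sum_{j=1}^Dr^{-j}c_j(sy)x^{D-j}\Bigr\|\le C\sum_{j=1}^D(\delta s/r)^j,
$$
and so $r\le C\delta s$. If $r\ge1$, then $B\delta\ge c$ and \eqref{goal} is trivial. If $r<1$, then $r^{d-1}\le CB\delta$. The coefficients in \eqref{goal} are extra, so $|p_{0j}|\le r^d$ and $|q_{0j}|\le r^{d-1}$, and \eqref{goal} follows.
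\end{proof}

The next argument was suggested by Wang's theorem \cite{W} that a quadratic mapping with nonvanishing Jacobian is injective.

\begin{proof}[Proof of Proposition \ref{alg} for $d=2$]
Write $\bn=\bn_f$, fix a unit vector $e\in\R^k$ and put
$$
W=(\adj f')e,\qquad \kappa=W_1=\bn e,\qquad Z=W'W,\qquad
\omega(u)=\kappa\,\partial_uJ-J\,\partial_u\kappa .
$$
Thus $f'W=Je$, and $Z$ is the derivative of $W$ along itself. We claim that
\begin{equation}\label{ident}
T:=\kappa J''(W,W)-J\kappa''(W,W)=2\omega(Z).
\end{equation}
Indeed, $f''$ is a constant symmetric bilinear mapping, and $\bn f'v=Jv_1$ for every constant vector $v$. Differentiate this equality once and twice along a constant vector $u$. Then substitute $v=W$, and in the second case also $u=W$. We obtain
$$
\bn f''(u,W)=\omega(u),\qquad 2(\partial_W\bn)f''(W,W)=T .
$$
Now differentiate the identity $\bn f''(W,W)=\omega(W)$ along the vector field $W$. The left-hand side gives $T/2+2\omega(Z)$ and the right-hand side gives $T+\omega(Z)$. This proves \eqref{ident}.

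We may assume that $\delta<1/4$. Let $4\delta<r\le1$ and $\rho=\|\kappa(r,\cdot)\|$. Choose $y_0\in I^{k-1}$ with $|\kappa(r,y_0)|=\rho$. At the point $(r,y_0)$ the field $W$ and all its derivatives are $O(1)$, while $W_1=\kappa$ and all its derivatives in $y$ are $O(\rho)$. Hence
$$
Z_1=\partial_W\kappa=O(\rho),\qquad \partial_Z\kappa=O(\rho),\qquad \kappa''(W,W)=O(\rho).
$$
Since $r>4\delta$, at the same point we have
$$
|\partial_x^i\partial_y^\beta J|\le C|a_0|r^{D-i},\qquad
|\partial_x^2J|\ge\tfrac23D(D-1)|a_0|r^{D-2}.
$$
Isolating the term $\kappa^3\partial_x^2J$ in \eqref{ident}, we get
$\rho^3r^{D-2}\le C(\rho^2r^{D-1}+\rho r^D)$. Thus $\rho\le Cr$, and therefore $\|\kappa(0,\cdot)\|\le Cr$. It remains to let $r\to4\delta$ and to recall that $e$ is arbitrary.
\end{proof}

\section{Estimates in a fixed dimension}

In this section constants depend on $k$, $d$ and the number of variables $m$. For a polynomial $p$ of degree $D$ and a unit vector $v$ let
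$$
\cH_vp=D\,p\,\partial_v^2p-(D-1)(\partial_vp)^2,\qquad
\cN(p)=\max_{|v|=1}\|\cH_vp\|^{1/2}.
$$
The polynomial $\cH_vp$ has degree $2D-2$. The function $\cN$ is continuous and homogeneous of order one, and $\cN(p)\le C\|p\|$. In one variable we write $\cH p$; this is the classical Hessian of a binary form.

\begin{lemma}\label{oneD}
Let $p$ be a polynomial of degree $D$ on $\R$.

{\rm(i)} If $0<\deg p=j<D$, then $\deg\cH p=2j-2$. If $p=x^D+cx^{D-j}+\cdots$, where $j\ge2$, $c\ne0$ and the dots stand for lower terms, then $\deg \cH p=2D-2-j$. In both cases $\cH p\not\equiv0$.

{\rm(ii)} For all $R,\varepsilon>0$ one has
$$
\lambda\{|x|\le R\colon |p(x)|\le\varepsilon\}\le C(R)\bigl(\varepsilon\|\cH p\|^{-1/2}\bigr)^{1/(D-1)} .
$$
\end{lemma}

\begin{proof}
For $p=x^j+\cdots$ the leading term of $\cH p$ is $j(j-D)x^{2j-2}$. In the second case it is $cDj(j-1)x^{2D-2-j}$. This proves (i). Since $\cH$ vanishes on $1$ and $x^D$ and commutes with translations, it also follows that $\cH p$ always has degree $2D-4$.

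Let $l>0$ be the measure in (ii). The set in question contains an interval of length $l/(D+1)$. By Markov's inequality for derivatives, at a point $x_0$ of this interval $|p^{(j)}(x_0)|\le C\varepsilon l^{-j}$ for all $j$. Hence $|(\cH p)^{(i)}(x_0)|\le C\varepsilon^2l^{-2-i}$ for $i\le2D-4$. Since $l\le2R$, Taylor's formula gives $\|\cH p\|\le C(R)\varepsilon^2l^{2-2D}$.
\end{proof}

Let $p$ be a nonconstant polynomial of degree $D$ on $\R^m$. Choose the first coordinate axis so that the leading form of $p$ does not vanish on it. If $\deg p=D$, then a substitution $x\mapsto x+c(y)$ with an affine function $c$, where $(x,y)\in\R\times\R^{m-1}$, brings $p$ to the form
\begin{equation}\label{centered}
a_0\Bigl(x^D+\sum_{j=2}^Dc_j(y)x^{D-j}\Bigr).
\end{equation}
So Lemma \ref{oneD}(i) has the following consequences.
\begin{itemize}
\item[(H1)] If $\cN(p)=0$, then $p$ is a multiple of the $D$th power of an affine function (possibly a constant one).
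\item[(H2)] If $D\ge3$ and $\partial_v\cH_vp\equiv0$ for all $v$, then $p$ is affine or is a multiple of the $D$th power of an affine function.
\end{itemize}

We shall use the following simple bound. Let $S\subset\R$ be a union of at most $N$ bounded intervals, let $\psi$ be a quotient of two polynomials of degree $N$, and let $u$ be smooth with $|u|\le1$. Integrating by parts on the intervals of monotonicity of $\psi$, we get
\begin{equation}\label{ibp}
\Bigl|\int_S\psi u'\,d\lambda\Bigr|\le C(N)\sup_S|\psi| .
\end{equation}
The same is true for $S\subset[0,2\pi]$ and quotients of trigonometric polynomials.

Let $m\ge2$. By a \emph{family of size $t>0$} on $\R^m$ we mean a triple $(u_s,J_s,W_s)$, $0\le s\le1$, with the following properties. The function $u_s(x)$ is smooth in $(s,x)$ and $|u_s|\le1$. The function $J_s(x)$ and the vector field $W_s(x)$ are polynomials in $(s,x)$, of degrees $D$ and $D+1$ in $x$, respectively. Finally,
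$$
J_s\,\partial_su_s=\langle W_s,\nabla u_s\rangle,\qquad \|W_s\|\le t,\qquad \|J_s-J_0\|\le t .
$$
For such a family we put $\cE(K)=\bigl|\int_K(u_1-u_0)\,d\lambda\bigr|$.

The example we have in mind is this. Let $f,g\colon\R^m\to\R^k$ be of degree $d$, $m\ge k$, let $f_s=f+s(g-f)$, and let $A_s$ consist of the first $k$ columns of $f_s'$. For a smooth $\varphi$ with $|\varphi|\le1$ take
\begin{equation}\label{family}
u_s=\varphi(f_s),\qquad J_s=\det A_s,\qquad W_s=\bigl((\adj A_s)(g-f),0\bigr)\in\R^k\times\R^{m-k}.
\end{equation}

\begin{lemma}\label{generic}
Consider a family of size $t$ and a convex set $K\subset I^m$.

{\rm(i)} If $|J_0|\ge\varepsilon>0$ on $K$, then $\cE(K)\le Ct/\varepsilon$.

{\rm(ii)} If $\cN(J_0)>0$, then $\cE(K)\le C\bigl(t/\cN(J_0)\bigr)^{1/D}$.
\end{lemma}

\begin{proof}
At the points of $I^m$ where $|J_0|>2t$ we have $|J_s|\ge|J_0|/2$ and, for any orthonormal basis $v_1,\ldots,v_m$,
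\begin{equation}\label{flow}
u_1-u_0=\sum_{i=1}^m\int_0^1\frac{\langle W_s,v_i\rangle}{J_s}\,\partial_{v_i}u_s\,ds .
\end{equation}
Assertion (i) is trivial if $\varepsilon\le2t$. Otherwise it follows from \eqref{flow} and \eqref{ibp} applied on the lines parallel to $v_i$.

To prove (ii), put $\cN=\cN(J_0)$. A nonzero quadratic form does not vanish at any vector of a generic orthonormal basis. By compactness, for every quadratic form $q$ there is an orthonormal basis with $|q(v_i)|\ge c\max_{|v|=1}|q(v)|$ for all $i$. Applying this to $v\mapsto\cH_vJ_0(x)$ at a suitable point $x\in I^m$, we find a basis with $\|\cH_{v_i}J_0\|\ge c\,\cN^2$ for all~$i$.

Let $U_i$ be the centered ball of radius $\sqrt m$ in $v_i^\perp$. Define $h_i\ge0$, constant along $v_i$, by
$$
h_i(x)^4=\int_{-1}^1(\cH_{v_i}J_0)^2(x+\tau v_i)\,d\tau,\qquad x\in v_i^\perp .
$$
Then $h_i^4$ is a polynomial of degree $4D-4$ whose integral over $U_i$ is at least $c\,\cN^4$. Since $1/(4D)<1/(4D-4)$, inequality \eqref{neg} gives
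\begin{equation}\label{hint}
\int_{U_i}h_i^{-1/D}\,d\lambda\le C\cN^{-1/D}.
\end{equation}
We now use a threshold that depends on the line. Put $\varepsilon_i=t^{1-1/D}h_i^{1/D}$ and
$$
S=\{x\in K\colon |J_0(x)|>2t,\ |J_0(x)|>\varepsilon_i(x)\ \text{for all }i\}.
$$
By \eqref{CW} and by Lemma \ref{oneD}(ii) on the lines parallel to $v_i$,
$$
\lambda(K\setminus S)\le C\bigl(t/\|J_0\|\bigr)^{1/D}+C\sum_i\int_{U_i}(t/h_i)^{1/D}\,d\lambda\le C(t/\cN)^{1/D}.
$$
The condition $|J_0|>\varepsilon_i$ is the polynomial inequality $J_0^{4D}>t^{4D-4}h_i^4$. Hence every line meets $S$ in a bounded number of intervals. On $S$ we have
$$
|\langle W_s,v_i\rangle/J_s|\le2t/\varepsilon_i=2(t/h_i)^{1/D}.
$$
So each term in \eqref{flow} is integrable over $S$, and \eqref{ibp} and \eqref{hint} give $\cE(S)\le C(t/\cN)^{1/D}$.
\end{proof}

The next lemma covers the case where $\cN(J_0)$ is small or zero.

\begin{lemma}\label{slab}
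Let $R\ge1$. Consider a family of size $t$ in which $J_0$ has the form \eqref{centered} with $a_0=1$. Suppose that $\delta:=\max_j\|c_j\|^{1/j}\le R$ and that the first component of $W_s$ satisfies
$$
\|W_{s,1}(0,\cdot)\|\le t(\delta+t),\qquad 0\le s\le1 .
$$
Then $\cE(K)\le C(R)\,t^{1/D}$ for every convex set $K\subset[-R,R]\times I^{m-1}$.
\end{lemma}

\begin{proof}
We may assume that $t\le1$. Let $r_0=\max(4\delta,t^{1/D})$ and $r_0\le r\le4R$. On $I^m$ we have $|W_{s,1}(rx,y)|\le t(\delta+t)+Ctr\le Ctr$. Therefore
$$
u_s(rx,y),\qquad r^{-D}J_s(rx,y),\qquad r^{-D}\bigl(r^{-1}W_{s,1},W_{s,2},\ldots,W_{s,m}\bigr)(rx,y)
$$
is a family of size $Ctr^{-D}$.

Let $K_0=K\cap\{|x|\le r_0\}$. If $r_0=t^{1/D}$, then $\cE(K_0)\le2\lambda(K_0)\le Ct^{1/D}$. If $r_0=4\delta$, then $r_0^{-D}J_0(r_0x,y)$ belongs to the compact set of polynomials \eqref{centered} with $a_0=1$ and $\max_j\|c_j\|^{1/j}=1/4$. On this set $\cN\ge c$ by Lemma \ref{oneD}(i). Hence Lemma \ref{generic}(ii) gives
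$$
\cE(K_0)\le Cr_0\,(tr_0^{-D})^{1/D}=Ct^{1/D}.
$$
The rest of $K$ is the union of the convex sets $K\cap\{r/2<\pm x\le r\}$ with $r=2^lr_0\le2R$, $l\ge1$. On such a set $|x|>4\delta$, so $|J_0|\ge|x|^D/2$. By Lemma \ref{generic}(i) its contribution is at most $Ctr^{1-D}$. Since $D\ge2$, these contributions add up to at most $Ctr_0^{1-D}\le Ct^{1/D}$.
\end{proof}

\begin{proposition}\label{fixed}
Let $k=2$ or $d=2$. Let $f,g\colon\R^m\to\R^k$ be polynomial mappings of degree $d$ with $\|f\|\le1$ and $G_f\not\equiv0$. Then, for every convex subset $K$ of the unit ball and every smooth $\varphi$ with $|\varphi|\le1$,
$$
\Bigl|\int_K[\varphi(f)-\varphi(g)]\,d\lambda\Bigr|\le C\bigl(\|f-g\|/\|G_f\|^3\bigr)^{1/D}.
$$
\end{proposition}

\begin{proof}
Since $\|G_f\|\le C$, we may assume that $0<\tau:=\|f-g\|\le1$. Then \eqref{family} is a family of size $C\tau$. Let $G^*$ be the homogeneous part of $G_f$ of order $D$, and let $\eta>0$ be a small constant.

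\emph{Case 1: $\|G^*\|\le\eta\|G_f\|$.} Permute the variables so that $\|J_0\|\ge c\|G_f\|$. The function $p\mapsto\cN(p)+\min_{I^m}|p|$ is continuous and homogeneous, and by (H1) it is positive on nonzero polynomials with $\deg p<D$. Hence, if $\eta$ is small enough, its value at $J_0$ is at least $c\|G_f\|$. One of the two assertions of Lemma \ref{generic}, together with the trivial bound $\cE(K)\le C$, gives $\cE(K)\le C(\tau/\|G_f\|)^{1/D}$.

\emph{Case 2: $\|G^*\|>\eta\|G_f\|$.} Regard $G_f$ as the differential form $df_1\wedge\dots\wedge df_k$. Then $G^*$ is closed. On closed $k$-forms $\Omega$ whose coefficients are homogeneous polynomials of order $D$, the maximum of $|\Omega(v_1)[v_1,\ldots,v_k]|$ over orthonormal systems is a norm. Indeed, if it vanishes, then $i_V\Omega=0$ for the radial field $V(x)=x$, and Cartan's formula gives $(D+k)\Omega=d\,i_V\Omega+i_V\,d\Omega=0$.

Hence, after a rotation, the coefficient $a_0$ of $x_1^D$ in $J_0$ satisfies $|a_0|\ge c\|G_f\|$, so that $\|J_0/a_0\|\le C$. A substitution $x\mapsto x+c(y)$ with bounded coefficients brings $J_0$ to the form \eqref{centered}. It preserves Lebesgue measure and the Jacobian with respect to the first $k$ variables. In the new coordinates $\|f\|\le C$, $\|f-g\|\le C\tau$, $\delta=\max_j\|c_j\|^{1/j}\le C$ and $K\subset[-C,C]\times I^{m-1}$.

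Form the family \eqref{family} in these coordinates. Apply Proposition \ref{alg} to $f/C$ with the last $m-k$ variables fixed. It shows that the first row of $\adj A_0$ is at most $Ca_0^{-2}\delta$ on $\{0\}\times I^{m-1}$. Since $\|A_s-A_0\|\le C\tau$, we obtain
$$
\|W_{s,1}(0,\cdot)\|\le C\tau(a_0^{-2}\delta+\tau).
$$
Thus Lemma \ref{slab} applies to $(u_s,J_s/a_0,W_s/a_0)$ with $t=C\tau|a_0|^{-3}$.
\end{proof}

\section{Two-dimensional mappings and quadratic mappings}

We need a form of the localization lemma of Fradelizi and Gu\'edon \cite{FG}. We include a short proof by bisection in the manner of \cite{LS}.

\begin{lemma}\label{loc}
Let $\mu$ be a compactly supported log-concave measure on $\R^n$ and let $\psi\colon\R^n\to\R^N$ be continuous. Then there is a compactly supported log-concave measure $\mu'$, concentrated on an affine subspace of dimension at most $N$, such that $\int\psi\,d\mu'=\int\psi\,d\mu$.
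\end{lemma}

\begin{proof}
We may assume that $\int\psi\,d\mu=0$. The log-concave measures on the support of $\mu$ for which $\psi$ has mean zero form a weakly compact set. Choose in it a measure $\mu'$ whose barycenter $z$ has the largest norm. Suppose that the affine hull $z+L$ of its support has dimension greater than $N$. The mapping
$$
\theta\mapsto\int_{\{\langle x-z,\theta\rangle>0\}}\psi\,d\mu'
$$
is continuous and odd on the unit sphere of $L$, so by the Borsuk--Ulam theorem it has a zero. The normalized restrictions of $\mu'$ to the two corresponding half-spaces belong to our set. The point $z$ lies strictly between their barycenters, which contradicts the maximality of~$|z|$.
\end{proof}

The nondegeneracy condition in the next theorem is a version of the one introduced in \cite{KZ2}.

\begin{theorem}\label{lc}
Let $k=2$ or $d=2$, and let $a,b>0$. There is $C=C(k,d,a,b)$ with the following property. Let $\mu$ be a log-concave measure on $\R^n$ and let $f\colon\R^n\to\R^k$ be a polynomial mapping of degree $d$ such that
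\begin{equation}\label{gram}
\int|f|^2\,d\mu\le b^2,\qquad \int q(f)^2\,d\mu\ge a\|q\|^2
\end{equation}
for all polynomials $q$ of degree $d^{k-1}$ on $\R^k$. Then, for every polynomial mapping $g\colon\R^n\to\R^k$ of degree $d$,
$$
\|\mu\circ f^{-1}-\mu\circ g^{-1}\|_{\TV}\le C\|f-g\|_{L^2(\mu)}^{1/D}.
$$
In particular, $\|\mu\circ f^{-1}\|_{B^{1/D}}\le C$.
\end{theorem}

\begin{proof}
Conditioning $\mu$ on large balls and replacing $a,b$ by $a/2,2b$, we may assume that $\mu$ has compact support. Fix a smooth $\varphi$ with $|\varphi|\le1$ and let $\tau=\|f-g\|_{L^2(\mu)}$. Apply Lemma \ref{loc} to the functions $\varphi(f)-\varphi(g)$, $|f-g|^2$ and all monomials in $f_1,\ldots,f_k$ of degree $2d^{k-1}$. This preserves \eqref{gram}, the number $\tau$ and the integral to be estimated. After an affine change of variables we may therefore assume that $\mu$ is isotropic on $\R^m$ with $m\le N(k,d)$. By \eqref{gram} and Perron's theorem, $m\ge k$. By \eqref{iso}, $\|f\|\le C$ and $\|f-g\|\le C\tau$.

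Moreover, $\|G_f\|\ge c(k,d,a,b)>0$. Otherwise there would be pairs $(\mu_j,f^{(j)})$ as above, on the same $\R^m$, with $f^{(j)}\to f^{(\infty)}$ and $G_{f^{(\infty)}}\equiv0$. Take $q\ne0$ of degree $d^{k-1}$ with $q(f^{(\infty)})\equiv0$. Then $\int q(f^{(j)})^2\,d\mu_j\to0$ by the upper bound in \eqref{iso}, contrary to \eqref{gram}.

Let $\varrho$ be the density of $\mu$. The sets $K_s=\{\varrho>s\}$ are convex, are empty for $s\ge C$, and lie in the centered balls of radii $R=R(s)=1+C|\log s|+C$. Apply Proposition~\ref{fixed} to the set $K_s/R$ and the mappings $f(Rx)/M$ and $g(Rx)/M$, where $M=CR^d$ is so large that the first mapping has norm at most $1$. For this mapping $\|G\|\ge cR^{-kd}$, and the difference of the two mappings has norm at most $C\tau$. Hence
\begin{align*}
\Bigl|\int[\varphi(f)-\varphi(g)]\,d\mu\Bigr|
&\le\int_0^C\Bigl|\int_{K_s}[\varphi(f)-\varphi(g)]\,d\lambda\Bigr|\,ds\\
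&\le C\tau^{1/D}\int_0^CR(s)^{m+3kd}\,ds\le C\tau^{1/D}. \qedhere
\end{align*}
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{gauss}
Let $k,d\ge2$ with $k=2$ or $d=2$, and let $a,b>0$. There is $C=C(k,d,a,b)$ with the following property. Let $\gamma$ be a centered Radon Gaussian measure and let $f,g$ be $\R^k$-valued measurable polynomials of degree $d$. If $f$ satisfies \eqref{hyp}, then \eqref{main1} and \eqref{main2} hold. If $g$ also satisfies \eqref{hyp}, then \eqref{main3} holds.
\end{theorem}

\begin{proof}
It suffices to prove \eqref{main2} for $\gamma=\gamma_n$. Subtracting the same vector from $f$ and $g$, we may assume that $f$ has mean zero, so that $\|f\|_2^2\le kb^2$. By \cite[Section 4]{BKZ}, condition \eqref{hyp} implies that $\gamma_n(f\in A)\le C\lambda(A)^\theta$ for all Borel sets $A$, where $C$ and $\theta>0$ depend only on $k,d,a,b$. Hence, for $q$ of degree $d^{k-1}$ with $\|q\|=1$,
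$$
\gamma_n(|q(f)|\le\varepsilon)\le kb^2R^{-2}+C\lambda\{|z|\le R\colon|q(z)|\le\varepsilon\}^\theta .
$$
By \eqref{CW} we can choose $R$ and then $\varepsilon$, depending only on $k,d,a,b$, so that the right-hand side is at most $1/2$. Then $\int q(f)^2\,d\gamma_n\ge\varepsilon^2/2$, and Theorem \ref{lc} applies.
\end{proof}

\section{Arbitrary dimension and degree}

In this section $k,d\ge2$ are arbitrary. Put
$$
\Lambda_f=\iint\Bigl[\Delta_f(x)\Delta_f(y)-\langle G_f(x),G_f(y)\rangle^2\Bigr]\gamma(dx)\,\gamma(dy),
$$
where $\langle G_f(x),G_f(y)\rangle=\det\bigl(\langle\nabla f_i(x),\nabla f_j(y)\rangle\bigr)_{i,j\le k}$. The integrand is nonnegative and vanishes exactly when $G_f(x)$ and $G_f(y)$ are linearly dependent. Note that $\Lambda_f$ depends continuously on $G_f\in L^2(\gamma)$.

\begin{theorem}\label{general}
Let $k,d\ge2$ and $a,b>0$. All assertions of Theorem \ref{gauss} hold for these $k$ and $d$ if \eqref{hyp} is replaced by
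$$
\Lambda_f\ge a,\qquad\max_{i\le k}\sigma_{f_i}\le b .
$$
\end{theorem}

The proof uses two lemmas. In the first we average over rotations of a pair of Gaussian vectors. This is the device of Maurey and Pisier, applied to polynomials by Kane \cite{Kane}.

\begin{lemma}\label{rot}
Let $0<\beta<1$. Let $f,g\colon\R^n\to\R^k$ be polynomial mappings of degree $d$ such that $\max_i\sigma_{f_i}\le b$ and $\gamma_n(\Delta_f\le\varepsilon^2)\le M\varepsilon^\beta$ for all $\varepsilon>0$. Then
$$
\|\gamma_n\circ f^{-1}-\gamma_n\circ g^{-1}\|_{\TV}\le C(k,d,b,M,\beta)\|f-g\|_2^{\beta/(1+\beta)} .
$$
\end{lemma}

\begin{proof}
We may assume that $0<\tau:=\|f-g\|_2\le1$. Let $X,Y_1,\ldots,Y_k$ be independent with law $\gamma_n$. Let $f_s=f+s(g-f)$, let $A_s$ be the matrix with columns $f_s'(X)Y_i$, and put
$$
J_s=\det A_s=J_0+\sum_{j=1}^ks^jJ^{(j)},\qquad W_s=(\adj A_s)(g-f)(X).
$$
By \eqref{hyper} and H\"older's inequality, $\E|J^{(j)}|\le C\tau$ and $\E|W_s|\le C\tau$. Given $X$, the variable $|J_0|$ is distributed as $\Delta_f(X)^{1/2}|\det\Xi|$, where $\Xi$ is a standard Gaussian $k\times k$ matrix. We have $\E|\det\Xi|^{-\beta}<\infty$, because $|\det\Xi|$ is distributed as a product of independent $\chi$-variables. Hence the event
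$$
S=\{|J_0|>2\varepsilon,\ |J^{(j)}|<\varepsilon/k\ \text{for all }j\}
$$
fails with probability at most $C\varepsilon^\beta+C\tau/\varepsilon$. On $S$ we have $|J_s|>\varepsilon$ and, for $\varphi\in C_b^\infty(\R^k)$ with $|\varphi|\le1$,
$$
\varphi(g(X))-\varphi(f(X))=\sum_{i=1}^k\int_0^1\frac{W_{s,i}}{J_s}\,\langle\nabla(\varphi\circ f_s)(X),Y_i\rangle\,ds .
$$
Fix $s$ and $i$ and consider the expectation of the integrand over $S$. It does not change if $(X,Y_i)$ is replaced by $(X_\theta,dX_\theta/d\theta)$, where $X_\theta=X\cos\theta+Y_i\sin\theta$. After this replacement $W_{s,i}$, $J_0$ and $J^{(j)}$ are trigonometric polynomials in $\theta$ of degree $kd$, and the last factor is $\frac d{d\theta}\varphi(f_s(X_\theta))$. Averaging over $\theta$ and using \eqref{ibp}, we bound the expectation by
$$
C\varepsilon^{-1}\E\max_\theta|W_{s,i}|\le C\varepsilon^{-1}\E\int_0^{2\pi}|W_{s,i}|\,d\theta\le C\tau/\varepsilon .
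$$
It remains to take $\varepsilon=\tau^{1/(1+\beta)}$.
\end{proof}

\begin{remark}\label{weak}
Under \eqref{hyp}, inequality \eqref{CW} allows us to take $\beta=1/D$. So for all $k,d\ge2$ condition \eqref{hyp} implies \eqref{main2} with the exponent $1/(D+1)$. For $g=f+h$ this is the order of smoothness found in \cite{KZ2}.
\end{remark}

The second lemma says that two linearly independent polynomials cannot be simultaneously as small as the Carbery--Wright inequality permits.

\begin{lemma}\label{pencil}
Let $D\ge3$. Let $p,q$ be polynomials of degree $D$ on $\R^n$ whose Gram matrix in $L^2(\gamma_n)$ has both eigenvalues at least $1$. Then
$$
\gamma_n(p^2+q^2\le\varepsilon^2)\le C(D)\,\varepsilon^{1/(D-1)},\qquad\varepsilon>0 .
$$
\end{lemma}

\begin{proof}
First fix $m\le4$ and consider polynomials of degree $D$ on $\R^m$. Call $w_0$ \emph{good} if
\begin{equation}\label{good}
\lambda\{x\in I^m\colon|w(x)|\le\varepsilon\}\le C\varepsilon^{1/(D-1)},\qquad \varepsilon>0,
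\end{equation}
with one constant $C$ for all $w$ in a neighborhood of $w_0$.

A nonzero affine function is good, since for nearby $w$ either $|w|$ or some $|\partial_vw|$ is bounded below on $I^m$. If $\partial_v\cH_vw_0\not\equiv0$ for some $v$, then $w_0$ is good as well. Indeed, let $x$ lie in the cylinder $\{|\langle x,v\rangle|\le1,\ |x-\langle x,v\rangle v|\le\sqrt m\}$. By Lemma \ref{oneD}(ii), the line $x+\R v$ meets the set in \eqref{good} in measure at most
$$
C\varepsilon^{1/(D-1)}|\partial_v\cH_vw(x)|^{-1/(2D-2)} .
$$
Since $\partial_v\cH_vw$ has degree $2D-3$, integrating over the cylinder and using \eqref{neg} gives \eqref{good}.

By (H2), a nonzero polynomial that is not good is a multiple of $\ell^D$, with $\ell$ affine. If $\ell_1,\ell_2$ are linearly independent affine functions, then $\ell_1^D-\ell_2^D$ is not of this form, because it has two nonproportional nonconstant affine factors over $\mathbb C$. So every two-dimensional space of polynomials contains a good one. By compactness of the Grassmannian, every such space contains $w$ with $\|w\|=1$ satisfying \eqref{good} with $C=C(D)$. Consequently, if $\|\alpha p+\beta q\|\ge c$ whenever $\alpha^2+\beta^2=1$, then
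\begin{equation}\label{cube}
\lambda\{x\in RI^m\colon p^2+q^2\le\varepsilon^2\}\le CR^m\varepsilon^{1/(D-1)}
\end{equation}
for $R=1$. The same follows for all $R\ge1$, since $p(Rx),q(Rx)$ satisfy the same hypothesis.

Now let $p,q$ be as in the lemma. Condition $\gamma_n$ on a large ball and apply Lemma \ref{loc} to $p^2$, $pq$, $q^2$ and $\chi((p^2+q^2)/\varepsilon^2)$, where $\chi$ is continuous on $[0,\infty)$ and $\mathbf 1_{[0,1]}\le\chi\le\mathbf 1_{[0,4]}$. It remains to bound $\mu(p^2+q^2\le4\varepsilon^2)$ for an isotropic log-concave $\mu$ on $\R^m$, $1\le m\le4$, for which the eigenvalues of the Gram matrix are at least $1/2$. The upper bound in \eqref{iso} shows that the hypothesis of \eqref{cube} holds. Summing \eqref{cube} over $R=1,2,\ldots$ with the weights $Ce^{-cR}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
If $D=2$, then $k=d=2$, and Theorem \ref{gauss} applies because $\Lambda_f\le(\int\Delta_f\,d\gamma)^2$. Let $D\ge3$ and $\gamma=\gamma_n$. By Lemma \ref{rot} with $\beta=1/(D-1)$, it suffices to show that
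\begin{equation}\label{small}
\gamma_n(\Delta_f\le\varepsilon^2)\le C\varepsilon^{1/(D-1)} .
\end{equation}
Consider the operator $T=\int G_f\otimes G_f\,d\gamma_n$ on $\bigwedge^k\R^n$. Then $\Lambda_f=(\tr T)^2-\tr T^2$, and $\tr T\le C$ by \eqref{hyper}. Let $Z_1,Z_2$ be independent standard Gaussian vectors in $\bigwedge^k\R^n$, and put $p=\langle G_f,Z_1\rangle$, $q=\langle G_f,Z_2\rangle$. The Gram matrix of $p,q$ in $L^2(\gamma_n)$ is $\Gamma=(\langle TZ_i,Z_j\rangle)_{i,j\le2}$, and
$$
\E\det\Gamma=\Lambda_f\ge a,\qquad \E\tr\Gamma=2\tr T .
$$
Apply \eqref{CW} to the nonnegative quartic polynomial $\det\Gamma$ and Chebyshev's inequality to $\tr\Gamma$. We get an event $\Omega$ of probability at least $0.8$ on which both eigenvalues of $\Gamma$ are at least $c(k,d,a,b)>0$. For each fixed $x$ the inequality $p(x)^2+q(x)^2\le20\Delta_f(x)$ holds with probability at least $0.9$. By Fubini's theorem,
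$$
0.7\,\gamma_n(\Delta_f\le\varepsilon^2)\le\E\bigl[\mathbf 1_\Omega\,\gamma_n(p^2+q^2\le20\varepsilon^2)\bigr],
$$
and \eqref{small} follows from Lemma \ref{pencil}.
\end{proof}

Let us call $f$ \emph{exceptional} if $f=F(\xi_1,\ldots,\xi_k)$ almost everywhere, where $\xi_1,\ldots,\xi_k$ are independent standard Gaussian measurable linear functionals and $F\colon\R^k\to\R^k$ is a polynomial mapping of degree $d$ with the following two properties:
\begin{itemize}
\item[(E1)] $\det F'=c\,\ell^D$, where $c\ne0$ and $\ell$ is a nonconstant affine function;
\item[(E2)] the restriction of $F$ to $\{\ell=0\}$ has rank $k-1$ at some point.
\end{itemize}
By Proposition \ref{alg} with $\delta=0$, there are no such mappings if $k=2$ or $d=2$.

\begin{theorem}\label{dich}
Let $k,d\ge2$, let $\gamma$ be a centered Radon Gaussian measure, and let $f$ be an $\R^k$-valued measurable polynomial of degree $d$ with $\int\Delta_f\,d\gamma>0$. If $f$ is not exceptional, then $\gamma\circ f^{-1}\in B^{1/D}(\R^k)$.
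\end{theorem}

\begin{proof}
By Theorem \ref{general} we may assume that $\Lambda_f=0$. By the zero-one law for polynomials \cite[Section 5.10]{GM}, $G_f\ne0$ almost everywhere. Hence almost all the $k$-vectors $G_f(x)$ are proportional, that is, the gradients $\nabla f_i(x)$ span one and the same $k$-dimensional subspace $L\subset H$. The derivatives of $f$ along $L^\perp$ vanish, and the Hermite expansion shows that $f=F(\xi_1,\ldots,\xi_k)$ with $F$ of degree $d$. So we have to consider $\gamma_k\circ F^{-1}$, where $J=\det F'\not\equiv0$.

We now allow constants to depend on $F$. As at the end of the proof of Theorem \ref{lc}, it suffices to show that
$$
\Bigl|\int_K[\varphi(F+h)-\varphi(F)]\,d\lambda\Bigr|\le CR^C|h|^{1/D}
$$
whenever $|\varphi|\le1$ and $K$ is a convex subset of the centered ball of radius $R\ge1$. This property is unaffected by affine changes of variables. Form the family \eqref{family} for the mappings $F(Rx)$ and $F(Rx)+h$. It has size $CR^C|h|$, and $J_s(x)=R^kJ(Rx)$ for all $s$.

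If $J$ is constant, we use Lemma \ref{generic}(i) and the trivial bound. If $\cN(J)>0$, then $\cN(J_0)\ge\cN(J)$ and we use Lemma \ref{generic}(ii). In the remaining case (E1) holds by (H1), and we may assume that $\ell$ is the first coordinate. Since (E2) fails, $W_{s,1}(0,\cdot)\equiv0$. After dividing $J_s$ and $W_s$ by the leading coefficient of $J_0$, we apply Lemma \ref{slab} with $\delta=0$.
\end{proof}

\section{Optimality of the exponents}

Here we also allow $k=1$. Let $e$ be the last coordinate vector of $\R^k$. For a measure $\nu$ on $\R^k$ and $h>0$, let $\nu^h$ be the convolution of $\nu$ with the law of $h\xi e$, where $\xi$ is a standard Gaussian variable. We say that a probability measure $\nu$ is \emph{$N$-thin} if for all small $r>0$ there is a compact set $A_r$ with $\nu(A_r)\ge cr$ that meets every line parallel to $e$ in measure at most $Cr^N$.

\begin{proposition}\label{thin}
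Let $N\ge2$ and let $\nu$ be $N$-thin.

{\rm(i)} If $\alpha>1/N$, then $\nu\notin B^\alpha(\R^k)$.

{\rm(ii)} If $\nu\in B^{1/N}(\R^k)$ and $\theta>1/(N+1)$, then there is no constant $C$ such that $\|\nu^h-\nu\|_{\TV}\le Cd_{\rm K}(\nu^h,\nu)^\theta$ for all $h\in(0,1]$.
\end{proposition}

\begin{proof}
We first show that the bound
\begin{equation}\label{appr}
\|\nu^h-\nu\|_{\TV}\le Ch^\beta,\qquad 0<h\le1,
\end{equation}
is impossible for $\beta>1/N$. We may assume that $\beta<1$. For any signed measure $\sigma$ we have $|\sigma^h(A_r)|\le C\|\sigma\|_{\TV}\min(1,r^N/h)$. With $h_j=2^{-j}$, bound \eqref{appr} gives the expansion
$$
\nu=\nu^1+\sum_{j\ge1}\bigl(\nu-\nu^{\sqrt3h_j}\bigr)^{h_j},
$$
convergent in variation. Hence
$$
cr\le\nu(A_r)\le Cr^N+C\sum_{j\ge1}h_j^\beta\min(1,r^N/h_j)\le Cr^{N\beta},
$$
which fails for small $r$.

If $\nu\in B^\alpha(\R^k)$, then \eqref{appr} holds with $\beta=\alpha$. This proves (i). If $\nu\in B^{1/N}(\R^k)$ and $|\nabla\varphi|\le1$, then by the symmetry of $\xi$
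$$
\int\varphi\,d(\nu^h-\nu)=\frac12\,\E\int_0^{h|\xi|}\int\partial_e\varphi\,d(\nu_{se}-\nu_{-se})\,ds\le Ch^{1+1/N}.
$$
So the inequality in (ii) would imply \eqref{appr} with $\beta=\theta(N+1)/N>1/N$.
\end{proof}

\begin{example}\label{ex}
Let $k,d\ge2$. Define $f$ on $\R^k$, with coordinates $(x,y_1,\ldots,y_{k-1})$, by
$$
f_1=x+x^{d-1}y_1,\qquad f_j=y_{j-1}+x^{d-1}y_j\quad(1<j<k),\qquad f_k=x^d ,
$$
and let $\nu=\gamma_k\circ f^{-1}$. We have $\det f'=\pm d\,x^D$, and $f_1=f_k=0$ on $\{x=0\}$. So $f$ is not exceptional, and $\nu\in B^{1/D}(\R^k)$ by Theorem \ref{dich}.

Let us check that $\nu$ is $D$-thin. Let $A_r$ be the image of the box $0\le x\le r$, $|y_j|\le1/4$, so that $\nu(A_r)\ge cr$. If $z=f(x,y)$, then
$$
\Phi(x):=x-\sum_{j=1}^{k-1}(-x^{d-1})^{j-1}z_j=(-x^{d-1})^{k-1}y_{k-1}.
$$
Fix the first $k-1$ coordinates of a point $z\in A_r$. Then $|z_j|\le1/4+2r$, so $\Phi'\ge1/2$ on $[0,r]$ for small $r$. Therefore the possible values of $x$ lie in an interval of length $r^{(k-1)(d-1)}$, and those of $z_k=x^d$ lie in an interval of length $d\,r^{D}$.

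By Proposition \ref{thin}(i), the exponent $1/D$ in \eqref{main1}, and hence in \eqref{main2}, cannot be increased. Next, $\nu^h$ is the law of $g=f+h\xi e$, where $\xi$ is an additional Gaussian coordinate. Since $\Delta_g\ge\Delta_f$, the mappings $f$ and $g$ satisfy \eqref{hyp} with $a$ and $b$ independent of $h\le1$. By Proposition \ref{thin}(ii), the exponent $1/(D+1)$ in \eqref{main3} cannot be increased, even if $d_{\rm KR}$ is replaced by the larger distance $d_{\rm K}$.

This example has $\Lambda_f=0$. We do not claim that the exponents are optimal within the narrower class of Theorem \ref{general}.
\end{example}

\begin{example}
Let $k=1$, $d\ge2$, and let $\nu$ be the law of $x^d$ under $\gamma_1$. It belongs to $B^{1/d}(\R)$ by \cite[Section 5]{BKZ}, and the sets $A_r=[0,r^d]$ show that it is $d$-thin. By Proposition \ref{thin}(ii), the total variation distance between the laws of $x^d$ and $x^d+hy$ under $\gamma_2$ is not $O(d_{\rm K}^\theta)$ for any $\theta>1/(d+1)$. Thus the exponent $1/(d+1)$ obtained in \cite{BKZ} and \cite{K18} is optimal.
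\end{example}

\begin{remark}
The converse of Theorem \ref{dich} is also true. Let $F$ satisfy (E1) and (E2) with $\ell=x$. After renumbering the components, $(x,F_1,\ldots,F_{k-1})$ are local coordinates near a point of $\{x=0\}$, and in these coordinates $\partial F_k/\partial x=O(|x|^D)$. So the law of $F$ is $(D+1)$-thin. By Proposition \ref{thin} and Remark \ref{weak}, its order of smoothness is exactly $1/(D+1)$.

Consequently, for all $k,d\ge2$, the largest order of smoothness shared by all nondegenerate $\R^k$-valued Gaussian polynomials of degree $d$ is $1/D$ if (E1) and (E2) are incompatible, and is $1/(D+1)$ otherwise. For $k,d\ge3$ we leave this algebraic question open.

The analogous question for components of different degrees $d_i$, with $\sum_i(d_i-1)$ in place of $D$, has a different answer already for $k=2$. The mapping $(2x^2+y^2,\,3x^2y+y^3)$ has Jacobian $12x^3$ and is nonconstant on $\{x=0\}$, so its law is $4$-thin and does not belong to $B^{1/3}(\R^2)$.
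\end{remark}

\end{document}
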